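# The reflected entropy of two nearby intervals in a conformal net

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the vacuum reflected entropy of two intervals in the limit where they meet. The theory may be any completely rational chiral conformal net, or any two-dimensional conformal net which satisfies the trace class condition and Haag duality for two intervals. We show that the canonical purification of the vacuum is close in norm to a thermofield double. Its entanglement entropy is $\frac c6\log\frac4{1-x}-\frac12\log\mu$, up to a power of $1-x$. Here $x$ is the cross ratio, $c$ the total central charge, and $\mu$ the two-interval index. This proves a prediction of Dutta and Faulkner, including its constant term. As an application, the Markov gap converges to $\frac c3\log2$.

## 1 Introduction

A *conformal net* describes a unitary conformal field theory by attaching a von Neumann algebra $\mathcal A(O)$ to each region $O$. These algebras are of type III, so a single region has no entropy. For two separated regions there are two standard substitutes. One is the mutual information. The other is the entropy of the vacuum on the canonical intermediate type I factor of Doplicher and Longo [DL84], known in physics as the *reflected entropy* [DF21].

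In this article we compute the reflected entropy of two intervals as they approach each other. The difficulty is that it is defined through the modular conjugation of a two-interval algebra, which does not act geometrically.

### Statement of main results

We consider nets on the cylinder $\mathbb R\times S^1$, which include chiral nets as a special case (Section 2.1). We write $H=L_0+\bar L_0$ for the Hamiltonian and $c=c_L+c_R$ for the **total** central charge.

**Definition 1.1.** A conformal net is *admissible* if it is split, $e^{-\beta H}$ is trace class for all $\beta>0$, and its two-interval inclusion is irreducible, of finite index $\mu$.

Every completely rational chiral net [KLM01] is admissible, since the trace class condition is automatic for chiral nets by a theorem of Henriques and Tener [HT26, Thm. 4.1]. So is every split two-dimensional net which satisfies the trace class condition and Haag duality for two intervals ($\mu=1$), whether or not it is rational.

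Let $O_1,O_2$ be the double cones over two spatial intervals with cross ratio $x\in(0,1)$, where $x\to1$ when the intervals meet. The split property identifies $M=\mathcal A(O_1)\vee\mathcal A(O_2)$ with a tensor product. The vacuum state $\omega$ on $M$ therefore has a *canonical purification*
$$\xi=\omega^{1/2}\in L^2(M)=L^2(\mathcal A(O_1))\otimes L^2(\mathcal A(O_2)).$$

**Definition 1.2.** Let $p_1\ge p_2\ge\cdots$ be the squared Schmidt coefficients of $\xi$. The *reflected entropy* is $S_R(x)=-\sum p_n\log p_n$.

Our first result describes $\xi$ (Theorem 3.5 below).

**Theorem A.** *For every admissible net there is a $\kappa>0$ with the following property. As $x\to1$, the vector $\xi$ lies within $O((1-x)^\kappa)$ of a unit vector whose squared Schmidt coefficients are the eigenvalues of a Gibbs state $e^{-\beta^*H}/\operatorname{Tr}e^{-\beta^*H}$, where*
$$4\pi^2/\beta^*=2\log\tfrac4{1-x}+O(1-x).$$

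### The Markov gap

Let $I(x)=S(\omega\|\omega\otimes\omega)$ be the mutual information. The difference $S_R-I$ is called the *Markov gap* [HPS21]. Entropy is not norm continuous, so Theorem A does not by itself determine $S_R$. Combining it with a bound on the energy of $\xi$ gives the following (Theorem 5.1).

**Theorem B.** *For every admissible net there is a $\kappa>0$ such that, as $x\to1$,*
$$S_R(x)=\frac c6\log\frac4{1-x}-\frac12\log\mu+O((1-x)^\kappa),$$
$$S_R(x)-I(x)=\frac c3\log2+O((1-x)^\kappa).$$

When $c_L=c_R$ and $\mu=1$, the first formula reads $S_R\approx\frac{c_L}3\log\frac4{1-x}$. Dutta and Faulkner [DF21] predicted this for all conformal field theories, by analytic continuation in two replica indices. The second formula then assigns $\frac{c_L}3\log2$ to each of the two gaps between the intervals. This is the universal value conjectured by Zou, Siva, Soejima, Mong and Zaletel [Z+21], and found holographically in [HPS21]. We prove the continuum statement only. We make no claim about lattice models or about nets of infinite index.

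### Connections to earlier work

Longo and Xu [LX21] proved that $S_R$ is finite for free fermions, and Panebianco and Wegener [PW21] treated some loop group nets. Bueno and Casini [BC20] studied the Dutta–Faulkner formula numerically for free fermions. We know of no earlier proof of its constant term for conformal nets.

The asymptotics of $I(x)$ for completely rational chiral nets are due to Xu [Xu26]. We use several of his lemmas, as well as his device of fixing a quantity that is linear in $c$ by means of one example.

The description of the vacuum on two intervals by a Hilbert–Schmidt annulus operator appears, for round annuli, in [BDL07], [HT26, §4] and [Xu26]. Lemma 3.1 is a variant of the "worm insertions" of [HT25b]. Lemma 4.1 combines the resolvent method of Petz and Carlen–Vershynina [CV20] with the Alicki–Fannes–Winter argument [Win16]. A link between the energy of a purification and the variation of relative entropy was established by Ceyhan and Faulkner [CF20].

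## 2 Background

Throughout, $C$ and $\kappa$ denote positive constants which depend only on the net and may change from line to line.

### 2.1 Conformal nets

We use light-cone coordinates $(u,v)\sim(u+2\pi,v-2\pi)$. A *conformal net* [KL04] assigns a von Neumann algebra $\mathcal A(O)$ on a Hilbert space $\mathcal H$ to each double cone $O=I\times J$ with $|I|,|J|<2\pi$. It satisfies the following axioms.

- The assignment is isotone and local.
- It is covariant under pairs of lifted circle diffeomorphisms, acting on $u$ and $v$. A pair fixing $O$ pointwise acts trivially on $\mathcal A(O)$.
- The rotation generators $L_0,\bar L_0$ are positive.
- The vacuum $\Omega$ is cyclic, and is the only Möbius invariant vector up to scalars.

A chiral net is the case in which $\mathcal A(I\times J)$ depends only on $I$. We freely use the Reeh–Schlieder, Bisognano–Wichmann and PCT theorems, along with factoriality and Haag duality for single double cones [BGL93].

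We mostly need the *diagonal* action $U(\gamma)$, in which one diffeomorphism acts on both $u$ and $v$. It has central charge $c$, Hamiltonian $H$, Virasoro modes $L_n^{\mathrm d}$, and stress tensor $T(X)$. We abbreviate $\mathcal A(I\times I)$ to $\mathcal A(I)$. A smooth increasing embedding $\gamma$ of $\bar I$ induces an isomorphism $\gamma_*:\mathcal A(I)\to\mathcal A(\gamma I)$. We set
$$\chi(\beta)=\operatorname{Tr}e^{-\beta(H-c/24)}.$$

Let $I_\varphi=(-\varphi,\varphi)$, and let $R$ be the spatial rotation by $\pi/2$. For $0<\varphi<\pi/2$ put
$$M_\varphi=\mathcal A(I_\varphi)\vee R^2\mathcal A(I_\varphi)R^{-2},\qquad \hat M_\varphi=(RM_{\pi/2-\varphi}R^{-1})'.$$
The *two-interval inclusion* is $M_\varphi\subset\hat M_\varphi$, and $E$ denotes its unique normal conditional expectation. The cross ratio of $M_\varphi$ is $x=\sin^2\varphi$. By Möbius covariance, these configurations are the only ones we need.

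The Möbius transformations of $w=\tan u$ lift to diffeomorphisms of $u$. We call the resulting group the *doubled Möbius group*. Its generators are $\frac12L^{\mathrm d}_{\pm2}$ and $\frac12H+\frac c{16}$, so $\Omega$ is a lowest weight vector of weight $c/16$.

Let $\sigma_\varphi$ be the product state on $M_\varphi$ whose first factor is the pullback of $\omega$ along $u\mapsto2u$, and whose second factor is the $R^2$-translate of the first. Put $\hat\sigma_\varphi=\sigma_\varphi\circ E$. Let $\alpha_t$ be the automorphism induced by the lift of $w\mapsto e^{-t}w$. It carries $(M_\varphi,\hat M_\varphi,\sigma_\varphi,\hat\sigma_\varphi)$ to the corresponding data for $\varphi'$, where $\tan\varphi'=e^{-t}\tan\varphi$.

We use two further facts. First, a nonnegative function of the unitary central charge which is additive under tensor products is linear [Xu26, proof of Lem. 3.2]. Second, the $E_8$ lattice net is admissible, with $c=8$ and $\mu=1$ [DX06]. Its character is the cube root of the $j$-function, so it satisfies $\chi(4\pi^2/\beta)=\chi(\beta)$.

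### 2.2 The semigroup of annuli

Parametrise the boundary of the closed unit disc $\mathbb D$ by $-ie^{iu}$. Then $I_*:=I_{\pi/2}$ is the lower semicircle. By [HT25a, Thms. 5.5, 6.4], the representation $U$ extends to a holomorphic, strongly continuous representation of the centrally extended semigroup of annuli by bounded operators.

In particular [HT25b, §4], a univalent map $f:\mathbb D\to\mathbb D$, smooth up to the boundary and equipped with a branch of $\log f'$, gives a bounded operator $\Pi(f)$. These operators satisfy $\Pi(fg)=\Pi(f)\Pi(g)$ and $\Pi(f)\Omega=\Omega$, and have two further properties.

**(A1)** If $\mathbb D\setminus f(\mathring{\mathbb D})$ is conformal to $\{e^{-m}\le|z|\le1\}$, then $\Pi(f)=\lambda\,U(\gamma_1)e^{-mH}U(\gamma_2)$. Here $\lambda$ is a scalar, and the $\gamma_i$ depend only on $f$.

**(A2)** If $f$ maps a boundary arc into $\partial\mathbb D$ and $K$ lies in the interior of that arc, then $\Pi(f)a=f_*(a)\Pi(f)$ for $a\in\mathcal A(K)$.

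Property (A2) holds because such an annulus is the product of a diffeomorphism and an annulus localised in the complement of $K$. The latter belongs to the Virasoro algebra of that complement [HT25a, §7].

### 2.3 Modular theory

We use Haagerup's spaces $L^p(M)$ [Ter81], and identify normal functionals with their densities in $L^1(M)$. The commutant $M'$ acts on $L^2(M)$ on the right. A vector $v$ induces the functional $vv^*$ on $M$ and $v^*v$ on $M'$.

For faithful normal states $\sigma$ on $M$ and $\tau$ on $M'$, the spatial derivative $\Delta=d\sigma/d\tau$ satisfies $\Delta^{it}v=\sigma^{it}v\tau^{-it}$, and
$$\Delta^{1/4}v=v'\iff\sigma^{1/4}v=v'\tau^{1/4}.\tag{2.1}$$
For states $\rho,\sigma$ on $M$ we write $\Delta_{\rho,\sigma}$ for the relative modular operator, so that $S(\rho\|\sigma)=\langle\rho^{1/2},\log\Delta_{\rho,\sigma}\,\rho^{1/2}\rangle$.

Put $j(a)=\sigma^{1/4}a\sigma^{1/4}$ and
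$$Q(\rho|\sigma)=\sup\{|\rho(a)|^2:\|j(a)\|_2\le1\}.$$
This is finite exactly when $\rho=\sigma^{1/4}\eta\sigma^{1/4}$ for some $\eta\in L^2(M)$, and then $Q=\|\eta\|_2^2$. If $\rho$ is a state, then $\eta\ge0$ and $Q\ge1$. We record three standard properties.

**(Q1)** $Q^{1/2}$ is a norm, and it is monotone on positive functionals. Indeed, if $0\le\rho_1\le\rho$, then $\rho_1=\sigma^{1/4}\eta^{1/2}a\eta^{1/2}\sigma^{1/4}$ with $0\le a\le1$.

**(Q2)** If $\alpha$ is a unital embedding or a conditional expectation which preserves the reference states, then $j(a)\mapsto j(\alpha(a))$ is a contraction. Hence $Q(\rho\circ\alpha)\le Q(\rho)$.

**(Q3)** For a state $\rho$ we have $\|\Delta_{\rho,\sigma}^{1/4}\rho^{1/2}\|^4\le Q$, and so $S(\rho\|\sigma)\le\log Q$ by Jensen's inequality. To see the first bound, write $\rho^{1/2}=e\,\eta^{1/2}\sigma^{1/4}$ with $e$ a partial isometry. By (2.1), the vector in question is $\rho^{1/4}e\,\eta^{1/2}$, and Hölder's inequality applies.

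## 3 The canonical purification as a thermofield double

Fix an admissible net. We first explain the mechanism. Removing a half-disc along each of the two gaps turns the disc representing $\Omega$ into a long quadrilateral, which defines an element $\nu\in L^4(M)$. It can be doubled along either pair of opposite sides. The double $\nu\nu^*$ is a thin annulus, and represents a thermofield double. The double $\nu^*\nu$ is a long tube, along which only the vacuum propagates. The second fact will imply that $(\nu\nu^*)^2$ is close to $\omega$.

Let $\Delta_*,J_*$ be the modular operator and conjugation of $(\mathcal A(I_*),\Omega)$. Identify $I_*$ with $(-1,1)$ by $s=\tan(u/2)$. Call a univalent map $f:\mathbb D\to\mathring{\mathbb D}$ *symmetric* if it is odd, has real Taylor coefficients, and satisfies $f'(0)>0$. Such a map embeds $I_*$ onto some $I_\varphi$.

**Lemma 3.1.** *If $f$ is symmetric, then $\Pi(f)\Delta_*^{1/4}a\Omega=\Delta_*^{1/4}f_*(a)\Omega$ for all $a\in\mathcal A(I_*)$.*

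*Proof.* Let $\delta_t(z)=\frac{z+\tanh(t/2)}{1+z\tanh(t/2)}$, so that $U(\delta_t)=\Delta_*^{-it/2\pi}$ for real $t$. The map $p=\delta_{-i\pi/2}$ sends $\tan(u/2)$ to $-ie^{iu}$, so it is our identification of $(-1,1)$ with $I_*$.

Let $g$ be a univalent map of $\mathbb D$ into the closed upper half-disc which sends an arc $K_0\subset I_*$, containing $-i$, into $(-1,1)$. Take $\log g'(-i)$ real. For $-\pi/2\le\operatorname{Im}t\le0$, the map $\delta_tg$ sends $\mathbb D$ into $\mathbb D$, and we choose its branch by continuity.

Let $a_0$ be localised in the interior of $K_0$. The function $t\mapsto\Pi(\delta_tg)a_0\Omega$ is continuous on this strip and holomorphic inside it, and real translations of $t$ act on it by $U(\delta_t)$. By (A2), its value at $-i\pi/2$ is $(pg)_*(a_0)\Omega$. Therefore
$$\Pi(g)a_0\Omega=\Delta_*^{1/4}(pg)_*(a_0)\Omega.$$

The map $fg$ satisfies the same hypotheses as $g$. Comparing the formulas for $g$ and $fg$ proves the lemma for $a=(pg)_*(a_0)$. Every $a$ localised in a compact subinterval of $I_*$ has this form, and the general case follows by Kaplansky density. ∎

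Let $\sigma_f$ be the product state on $M_\varphi$ whose first factor is $\omega\circ f_*^{-1}$ and whose second factor is its $R^2$-translate.

**Lemma 3.2.** *Let $f$ be symmetric, with $m$ as in (A1). Then $\omega=\sigma_f^{1/4}\eta_f\sigma_f^{1/4}$ on $M_\varphi$, where the Schmidt coefficients of $\eta_f$ are proportional to the eigenvalues of $e^{-2mH}$. Moreover,*
$$Q(\omega|\sigma_f)=\Phi_f^{\,c}\,\chi(4m),$$
*where $\Phi_f>0$ does not depend on the net.*

*Proof.* Since $f$ is odd, the second tensor factor of $(M_\varphi,\sigma_f)$ is the $J_*$-conjugate of the first. For $a,b\in\mathcal A(I_*)$, Lemma 3.1 gives
$$\omega\big(f_*(a)J_*f_*(b)J_*\big)=\langle\Delta_*^{1/4}f_*(a^*)\Omega,\Delta_*^{1/4}f_*(b^*)\Omega\rangle=\langle\Delta_*^{1/4}a^*\Omega,\,\Pi(f)^*\Pi(f)\,\Delta_*^{1/4}b^*\Omega\rangle.$$
By (A1), $\Pi(f)^*\Pi(f)=|\lambda|^2U(\gamma_2)^*e^{-2mH}U(\gamma_2)$. This operator is Hilbert–Schmidt, and $\eta_f$ is the corresponding vector. The identity $\omega=\sigma_f^{1/4}\eta_f\sigma_f^{1/4}$ holds on elementary tensors, hence everywhere by normality.

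Since $\Pi(f)\Omega=\Omega$, we have $|\lambda|^{-1}=\|e^{-mH}U(\gamma_2)\Omega\|\le1$. This number is computed in the Virasoro vacuum module, and is multiplicative under tensor products. So $\log|\lambda|$ is linear in $c$. ∎

We now specialise $f$. The function $F(s)=2s/(1-s^2)=\tan u$ maps $\mathring{\mathbb D}$ onto $\mathbb C\setminus\{iy:|y|\ge1\}$. For $r=\tan\varphi<1$, let $f_r(s)=F^{-1}(rs)$. Then $\sigma_{f_r}=\sigma_\varphi$.

Via $s\mapsto-r^2/F(s)^2$, the annulus of $f_r$ is a double cover of the Grötzsch ring $\mathring{\mathbb D}\setminus[0,r^2]$. The modulus $\mathfrak m(k)$ of $\mathring{\mathbb D}\setminus[0,k]$ satisfies the classical identities
$$\mathfrak m(k)=2\mathfrak m\Big(\tfrac{2\sqrt k}{1+k}\Big),\qquad\mathfrak m(k)\,\mathfrak m(\sqrt{1-k^2})=\tfrac{\pi^2}4,\qquad\mathfrak m(k)=\log\tfrac4k+O(k^2).$$
Put $\beta(\varphi)=4\mathfrak m(\sin2\varphi)$. For $0<\varphi<\pi/4$ we obtain
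$$Z(\varphi):=Q(\omega|\sigma_\varphi)=\Phi(\varphi)^c\chi(\beta(\varphi)),\tag{3.1}$$
with $\Phi$ independent of the net, and
$$\beta(\theta)\,\beta(\tfrac\pi4-\theta)=4\pi^2,\qquad\beta(\theta)=4\log\tfrac2\theta+O(\theta^2).\tag{3.2}$$

Let $\hat Z(\theta)=Q(\omega|\hat\sigma_\theta)$, computed on $\hat M_\theta$. By (Q2), $1\le Z\le\hat Z$.

**Lemma 3.3.** *We have $\hat Z(\theta)=1+O(\theta^\kappa)$ as $\theta\to0$.*

*Proof.* Put $N=M_{\pi/8}$, $P=\hat M_{\pi/8}$ and $\psi=\hat\sigma_{\pi/8}$. For $t\ge0$, the map $\alpha_t$ sends both $N$ and $P$ into themselves.

*Step 1: $\psi\circ\alpha_t=\psi$.* Choose a Möbius chart in which the $w$-interval of $N$ is $(0,\infty)$. Let $d_s$ and $t_a$ ($a\ge0$) be the endomorphisms of $P$ induced by the lifted dilations and translations. The state $\psi$ is $d_s$-invariant, because $\sigma_{\pi/8}$ is and $E$ is unique. Since $d_st_a=t_{e^sa}d_s$,
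$$\|\psi\circ t_a-\psi\|=\|\psi\circ t_{e^sa}-\psi\|\to0\qquad(s\to-\infty).$$
So $\psi$ is invariant under $t_a$, and likewise under the translations which move the other endpoint inwards. The map $\alpha_t$ is a composite of two such translations and a dilation, which proves the claim.

By (Q2), the formula $W_tj(a)=j(\alpha_t(a))$ defines a contraction semigroup on $L^2(P)$. Both $W_t$ and $W_t^*$ fix $\psi^{1/2}$.

*Step 2: $W_1$ is Hilbert–Schmidt.* Its restriction to $L^2(N)$ is $e^{-H}\otimes e^{-H}$, by Lemma 3.1 applied to $f(s)=s/e$. On the algebraic tensor product of $P$ and $JPJ$, consider the positive functional
$$\Psi(a\otimes JbJ)=\langle\psi^{1/2},\alpha_1(a)JbJ\psi^{1/2}\rangle=\langle W_1j(a^*),j(b^*)\rangle.$$
As in Lemma 3.2, the functional $\Psi\circ(E\otimes E)$ is normal and has finite $Q$ relative to $\psi\otimes\psi$.

By the Pimsner–Popa inequality, $\mu E-\mathrm{id}$ is completely positive. Hence $\Psi\le\mu^2\,\Psi\circ(E\otimes E)$. It follows that $\Psi$ is normal, and that $\|W_1\|_{HS}^2=Q(\Psi)$ is finite by (Q1).

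*Step 3: exponential decay.* The algebras $M_\varphi$ with $\varphi<\pi/2$ generate $\mathcal A(I_*)\vee\mathcal A(I_*)'=B(\mathcal H)$. Thus $\bigcap_t\alpha_t(P)=\mathbb C$, and $W_t$ converges weakly to the projection onto $\psi^{1/2}$. As $W_1$ is compact, $W_1W_tW_1$ converges in norm. By the semigroup property, the convergence is exponential.

Finally, $\omega\le\mu\,\omega\circ E$ gives $\hat Z(\pi/8)\le\mu^2Z(\pi/8)<\infty$. So $\omega|_P=\psi^{1/4}\zeta\psi^{1/4}$ for some $\zeta\in L^2(P)$ with $\langle\zeta,\psi^{1/2}\rangle=1$. For $\tan\theta=e^{-t}\tan\frac\pi8$ we get $\hat Z(\theta)=\|W_t^*\zeta\|^2=1+O(e^{-\kappa t})$. ∎

From now on, $\theta<\pi/4$ and $\varphi=\pi/2-\theta$, so that $1-x=\sin^2\theta$. We write $M=M_\varphi$ and $\sigma=\sigma_\varphi$. Let $\tau$ be the $R$-translate of $\hat\sigma_\theta$, which is a state on $M'$. Let $K$ be the generator, in the doubled Möbius group, of the dilations of the $w$-interval of $M$.

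The first statement below is known for chiral nets ([KL05], [Xu26, §3.2]). We include the proof to cover the general case.

**Lemma 3.4.** *The spatial derivative $\Delta=d\sigma/d\tau$ equals $\mu^{1/2}e^{-2\pi K}$. The vector $\Omega'=\Delta^{1/4}\Omega$ exists, and $\|\Omega'\|^2=\mu^{1/4}(\tan2\theta)^{c/8}$. Its state on $M$ is $\|\Omega'\|^2\,\omega\circ\alpha_t$, where $\alpha_t$ carries $M$ to $M_{\pi/4-\theta}$.*

*Proof.* By the Bisognano–Wichmann theorem, $e^{-2\pi itK}$ implements the modular group of $\sigma$ on $M$, and the reversed modular group of $\tau$ on $RM_\theta R^{-1}$. So does $\Delta^{it}$. Irreducibility gives $\Delta=ke^{-2\pi K}$ for a scalar $k$, and $\alpha_t$-covariance shows that $k$ is independent of $\varphi$.

At $\varphi=\pi/4$, conjugation by $R$ exchanges the two pairs of intervals and sends $K$ to $-K$. The operator-valued weight dual to $E$ is $\mu$ times a conditional expectation, so $\Delta^{-1}=\mu^{-1}R\Delta R^{-1}$. Hence $k^2=\mu$.

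Now take the chart $(\tan\varphi+w)/(\tan\varphi-w)$, in which the interval is $(0,\infty)$. The lowest weight representation of weight $h=c/16$ has coherent vectors $v_z$, indexed by the upper half-plane. They satisfy $\|v_z\|^2=(\operatorname{Im}z)^{-2h}$, and the dilation by $\lambda$ sends $v_z$ to $\lambda^hv_{\lambda z}$.

The vector $\Omega$ is proportional to the coherent vector at $w=i$, that is, at $z=e^{2i\theta}$. The operator $e^{-\pi K/2}$ is the dilation by $\lambda=i$. It moves this point to $e^{i(2\theta+\pi/2)}$, which is still in the upper half-plane, and multiplies the squared norm by $(\sin2\theta/\cos2\theta)^{2h}$. The new point is the image of $w=i$ under the scaling of $w$ which carries $I_{\pi/4-\theta}$ onto $I_\varphi$. ∎

**Theorem 3.5.** *Let $\beta^*=4\pi^2/\beta(\theta)$. There is a unit vector within $O(\theta^\kappa)$ of $\xi$ whose squared Schmidt coefficients are the eigenvalues of $e^{-\beta^*H}/\operatorname{Tr}e^{-\beta^*H}$.*

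*Proof.* Identify $\mathcal H$ with $L^2(M)$. The isomorphism $\alpha_t$ of Lemma 3.4 respects tensor factors and carries $\sigma$ to $\sigma_{\pi/4-\theta}$. Lemma 3.2 and (3.2) therefore give
$$\Omega'\Omega'^*=\sigma^{1/4}\eta\sigma^{1/4},\qquad\|\eta\|_2^2=\|\Omega'\|^4Z(\tfrac\pi4-\theta),$$
where $\eta\ge0$ has Schmidt coefficients proportional to the eigenvalues of $e^{-\beta^*H/2}$.

By polar decomposition, $\Omega'=\sigma^{1/4}\nu$ for some $\nu\in L^4(M)$ with $\nu\nu^*=\eta$. By (2.1), $\sigma^{1/4}\Omega=\sigma^{1/4}\nu\tau^{1/4}$, and so
$$\Omega=\nu\tau^{1/4}.$$
The vacuum state on $M'$ is thus $\tau^{1/4}\nu^*\nu\,\tau^{1/4}$. Consequently
$$\hat Z(\theta)=\|\nu^*\nu\|_2^2=\|\eta\|_2^2=\mu^{1/2}(\tan2\theta)^{c/4}Z(\tfrac\pi4-\theta).\tag{3.3}$$

Since $\langle\nu^*\nu,\tau^{1/2}\rangle=\|\Omega\|^2=1$, we have $\|\nu^*\nu-\tau^{1/2}\|_2^2=\hat Z(\theta)-1$. The vacuum state on $M$ is $\xi^2=\nu\tau^{1/2}\nu^*$, and so
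$$\xi^2-\eta^2=\nu(\tau^{1/2}-\nu^*\nu)\nu^*.$$
The Powers–Størmer and Hölder inequalities now give
$$\|\xi-\eta\|_2^2\le\|\xi^2-\eta^2\|_1\le\hat Z(\theta)^{1/2}\big(\hat Z(\theta)-1\big)^{1/2}.$$
By Lemma 3.3, the vector $\eta/\|\eta\|_2$ has the required properties. ∎

We shall also need Cardy's formula with an error term. For nets arising from strongly rational vertex operator algebras, it is a consequence of the modularity of characters. In our setting it follows from (3.3).

**Corollary 3.6.** *As $b\to0$, we have $\log\chi(b)=\frac{\pi^2c}{6b}-\frac12\log\mu+O(e^{-\kappa/b})$.*

*Proof.* Substitute (3.1) into (3.3). For the $E_8$ net we have $\hat Z=Z$ and $\chi(\beta^*)=\chi(\beta(\theta))$, which forces
$$(\tan2\theta)^{1/4}\Phi(\tfrac\pi4-\theta)=\Phi(\theta).$$
For a general net, (3.3) then becomes $\mu^{1/2}\chi(\beta^*)/\chi(\beta(\theta))=\hat Z(\theta)/Z(\theta)$. The right side is $1+O(\theta^\kappa)$, and $\chi(\beta)=e^{c\beta/24}(1+O(e^{-\kappa\beta}))$ for large $\beta$. ∎

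## 4 The energy of the canonical purification

In this section we bound the tail of the sequence $p_n$. The main point is that $\xi$ barely moves under a small translation across an endpoint of one of the intervals. We begin with an abstract version of this statement.

**Lemma 4.1.** *Let $M$ have a cyclic and separating unit vector $\Xi$, with state $\sigma$ and modular conjugation $J$. Let $V$ be a unitary with $V\Xi=\Xi$ and $VMV^*\subset M$. Let $\rho$ be a faithful normal state with $Q=Q(\rho|\sigma)<\infty$, and put $\xi=\rho^{1/2}$ and $\rho'=\rho\circ\operatorname{Ad}V$.*

*Suppose that, in some representation, $\rho$ and $\rho'$ are the states of vectors $v,v'$ with $\|v-v'\|\le b\le\frac12$. Then, for an absolute constant $C$,*
$$\|VJV^*\xi-\xi\|\le Cb^{1/2}\log(Q/b).$$

*Proof.* By (Q2), $Q(\rho')\le Q$. We first bound $D=S(\rho\|\sigma)-S(\rho'\|\sigma)$.

The functional $(1+b)\rho'+(1+b^{-1})\omega_{v-v'}$ dominates $\rho$, and has mass $1+m$ with $b\le m\le3b$. We may therefore write it as
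$$\rho'+m\rho_1=\rho+m\rho_2$$
for states $\rho_1,\rho_2$. Since $\omega_{v-v'}\le2(\rho+\rho')$, we have $\rho_1\le5b^{-2}(\rho+\rho')$. By (Q1) and (Q3), $S(\rho_1\|\sigma)\le C\log(Q/b)$.

Relative entropy is convex in its first argument, and is concave up to the binary entropy $h_2$ of the weights (Donald's identity [OP93, Ch. 5]). Applying these two facts to the two decompositions gives
$$D\le mS(\rho_1\|\sigma)+(1+m)h_2\big(\tfrac m{1+m}\big)\le Cb\log(Q/b).\tag{4.1}$$

Let $\Delta_0=\Delta_{\rho,\sigma}$ and $\Delta_1=V\Delta_{\rho',\sigma}V^*$, and put $\xi_i=\Delta_i^{1/2}\Xi$. Then $\xi_0=\xi$, and $\xi_1$ is fixed by $VJV^*$. It is therefore enough to bound $\|\xi_0-\xi_1\|$.

For $a\in VMV^*$ we have $\|\Delta_i^{1/2}a\Xi\|^2=\rho(aa^*)$ for both values of $i$. So the quadratic form of $\Delta_1$ is a restriction of that of $\Delta_0$. Hence $(\Delta_1+t)^{-1}\Xi$ is the orthogonal projection of $(\Delta_0+t)^{-1}\Xi$ onto the smaller form domain, for the inner product defined by $\Delta_0+t$. Their difference $w_t=(\Delta_0+t)^{-1}\Xi-(\Delta_1+t)^{-1}\Xi$ thus satisfies
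$$t\|w_t\|^2\le\langle\Xi,w_t\rangle.$$
From $\lambda\log\lambda=\int_0^\infty\big(\frac\lambda{1+t}-1+\frac t{\lambda+t}\big)dt$ we also get
$$D=\int_0^\infty t\,\langle\Xi,w_t\rangle\,dt.$$

Set $t_0=b$, $t_1=Q/b^2$ and $g(\lambda)=\frac1\pi\int_{t_0}^{t_1}\frac{\lambda^{1/2}t^{-1/2}}{\lambda+t}\,dt$. By Cauchy–Schwarz,
$$\|g(\Delta_0)\xi_0-g(\Delta_1)\xi_1\|\le\frac1\pi\int_{t_0}^{t_1}t^{1/2}\|w_t\|\,dt\le\frac1\pi\big(D\log(t_1/t_0)\big)^{1/2}.$$
Evaluating the integral shows that $0\le1-g(\lambda)\le(\lambda/t_1)^{1/4}+(t_0/\lambda)^{1/2}$. We have $\|\Delta_i^{1/4}\xi_i\|\le Q^{1/4}$ by (Q3), and $\|\Delta_i^{-1/2}\xi_i\|\le1$. So $\|\xi_i-g(\Delta_i)\xi_i\|\le2b^{1/2}$. Together with (4.1), this proves the lemma. ∎

We return to the net, and put $\delta=\tan^2(\theta/2)$ and $L=\log(1/\delta)$.

**Proposition 4.2.** *As $\theta\to0$, we have $\sum_np_n(\log n)^{3/2}=O(L^5)$.*

*Proof.* *Step 1: a reference state.* Let $f(s)=-if_r(is)$ with $r=\cos\theta$. This map is symmetric. It is the inverse of $s\mapsto\frac{2s}{r(1+s^2)}=\frac{\sin u}r$, so it maps $I_*$ onto $I_\varphi$. The operator $\Pi(f)$ is conjugate to $\Pi(f_r)$ by a rotation, and $r=\tan(\frac\pi4-\arctan\delta)$. Hence, by (3.3) and Lemma 3.3,
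$$Q(\omega|\sigma_f)=Z(\tfrac\pi4-\arctan\delta)\le C\delta^{-c/4}.\tag{4.2}$$

Use $f_*$ to identify $L^2(M)$ with $\mathcal H\otimes\mathcal H$, so that $\sigma_f^{1/2}=\Omega\otimes\Omega$ and $J=J_*\otimes J_*$. The operators $U(\gamma)$ and $T(X)$ below act on $\xi$ through the first factor.

On the source of $f$, use the Möbius coordinate $y=\frac{1+s}{1-s}$, in which $I_*=(0,\infty)$. Denote the same coordinate on the target by $z$. Then $f$ becomes
$$z=\Big(\frac{y+\delta}{1+\delta y}\Big)^{1/2}.$$
The first interval of $M$ is $\delta^{1/2}<z<\delta^{-1/2}$, and the second lies in $z<0$.

Call a family of vector fields $h(\log y)\,y\partial_y$ *tame* if $h$ is supported in $|\log y|\le L+O(1)$ and each derivative of $h$, of order zero or more, is $O(1)$ uniformly in $\theta$. We use the same term in the coordinate $z$. A tame field is a sum of $O(L)$ dilates of fields drawn from a $C^\infty$-bounded set with fixed compact support. Hence $\|T(X)\Omega\|=O(L)$ for tame $X$.

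On the range $|\log y|\le L+O(1)$, the function $\log z$ of $\log y$ has bounded derivatives, and its first derivative is bounded away from zero. So $f_*$ maps tame fields to tame fields, and the Schwarzian term in $f_*T(X)-T(f_*X)$ is $O(L)$. As $T(X)$ is affiliated with $\mathcal A(I_*)$ and $\xi$ induces the vacuum state on $M$, we conclude that
$$\|T(X)\xi\|=O(L)\quad\text{for tame }X.\tag{4.3}$$
Since $J\xi=\xi$, this also holds for the mirror images of tame fields in $y<0$.

*Step 2: translations.* Let $V_a$ implement $y\mapsto y+a$. We have
$$f_*(\partial_y)=\frac{(1-\delta z^2)^2}{2(1-\delta^2)z}\,\partial_z.$$
Cut this field off outside $\frac12\delta^{1/2}<z<2\delta^{-1/2}$, leaving it unchanged on the first interval, and call the result $Y$. Then $\delta Y$ is tame.

For $a\ge0$, the state $\omega\circ\operatorname{Ad}V_a$ on $M$ is that of the vector $U(\exp aY)^*\Omega$. This vector lies within $CLa/\delta$ of $\Omega$. Also $V_aJV_a^*=V_{2a}J$. Lemma 4.1 and (4.2) therefore give
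$$\|V_{\delta t}\xi-\xi\|\le C(L|t|)^{1/2}\big(L+\log(1/|t|)\big)\le CL^2|t|^{2/5}$$
for $|t|\le1/(CL)$. The final bound is trivial for larger $|t|$.

The same argument applies to translations of $1/y$. Let $X_0=\delta(1+y^2)\partial_y$. For $|t|\le1$, the time-$t$ flow of $X_0$ is a product of three translations of $y$ or $1/y$, with parameters $O(\delta t)$. So
$$\|e^{itT(X_0)}\xi-\xi\|\le CL^2|t|^{2/5}.\tag{4.4}$$

*Step 3: a Hamiltonian.* Choose a fixed smooth $h_0\ge0$ of compact support whose integer translates sum to $1$, and put
$$X_1=\sum_{|k|\le L}h_0(\log|y|-k)\,|y|\,\partial_y.$$
For $|s|$ below a fixed constant, the transport of $X_1$ by the time-$s$ flow of $X_0$ is the sum of a tame field and the mirror image of one. Duhamel's formula, tested against smooth vectors, together with (4.3) gives
$$\|e^{itT(X_0+X_1)}\xi-e^{itT(X_0)}\xi\|\le CL|t|.\tag{4.5}$$

The field $X_0+X_1$ is strictly positive on the circle, with period $\ell=O(L)$. It is therefore conjugate to a rotation field, and
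$$T(X_0+X_1)=\tfrac{2\pi}\ell H'+e_0,$$
where $H'$ is unitarily equivalent to $H$ and $e_0$ is the bottom of the spectrum.

Taking the vacuum expectation shows that $e_0\le0$. On the other hand, $T(X_0)\ge0$, and $X_1$ is a sum of $O(L)$ dilates of two fixed nonnegative fields. The stress tensor smeared with a nonnegative field is bounded below [FH05], so $e_0\ge-CL$.

For $A=\frac{2\pi}\ell H'$, the estimates (4.4) and (4.5) thus give $\|e^{itA}\xi-\xi\|\le CL^2|t|^{2/5}$. Hence
$$\langle\xi,A^{3/4}\xi\rangle=C\int_0^\infty\|e^{itA}\xi-\xi\|^2\,t^{-7/4}\,dt=O(L^4),$$
and $\langle\xi,H'^{3/4}\xi\rangle=O(L^5)$.

*Step 4: counting states.* Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H$. Corollary 3.6 gives $n\le e^{b\lambda_n+C/b}$ for $0<b\le1$, and so $\log n\le C(1+\lambda_n^{1/2})$. By Ky Fan's principle, $\sum p_n\lambda_n^{3/4}\le\langle\xi,H'^{3/4}\xi\rangle$. The proposition follows. ∎

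## 5 The Markov gap

**Theorem 5.1.** *For an admissible net, as $x\to1$,*
$$S_R(x)=\tfrac c6\log\tfrac4{1-x}-\tfrac12\log\mu+O((1-x)^\kappa),$$
$$I(x)=\tfrac c6\log\tfrac1{1-x}-\tfrac12\log\mu+O((1-x)^\kappa).$$
*In particular, $S_R(x)-I(x)\to\frac c3\log2$.*

*Proof.* Let $q_1\ge q_2\ge\cdots$ be the eigenvalues of the Gibbs state at inverse temperature $\beta^*$. Since $\log\chi$ is convex, the expansion in Corollary 3.6 can be differentiated, at the cost of decreasing $\kappa$. The mean energy is therefore $O(L^2)$, and by (3.2) the entropy is
$$-\sum q_n\log q_n=\frac{\pi^2c}{3\beta^*}-\frac12\log\mu+O(\theta^\kappa)=\frac c3\log\frac2\theta-\frac12\log\mu+O(\theta^\kappa).\tag{5.1}$$
As in Step 4 above, the bound on the mean energy gives $\sum q_n(\log n)^{3/2}=O(L^{3/2})$.

Put $d_n=|p_n-q_n|$ and $d=\sum d_n$. By Theorem 3.5 and Mirsky's inequality, $d=O(\theta^\kappa)$. Once $d\le\frac12$, we have
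$$|p_n\log p_n-q_n\log q_n|\le-d_n\log d_n\le d_n\log(n^2/d)+d/n^2.$$
By Hölder's inequality and Proposition 4.2,
$$\sum d_n\log n\le d^{1/3}\Big(\sum(p_n+q_n)(\log n)^{3/2}\Big)^{2/3}=O(d^{1/3}L^{10/3}).$$
So $S_R$ differs from (5.1) by $O(\theta^\kappa)$. As $1-x=\sin^2\theta$, this is the first formula.

For the second formula we follow [Xu26, §3]. The chain rule gives $S_M(\omega\|\sigma)=I(x)+2s$, where $s$ is the relative entropy of $\omega$ and $\sigma$ on $\mathcal A(I_\varphi)$. The quantity $I(x)$ is finite, by (Q3) and Lemma 3.2 applied to a linear map $f$.

The diagonal Virasoro subalgebra of $\mathcal A(I_\varphi)$ is invariant under the vacuum modular group. Both states are given by vectors in the Virasoro vacuum module, so both are invariant under the Takesaki expectation onto that subalgebra. Thus $s$ may be computed in the Virasoro net, where it is finite and linear in $c$ [Xu26, Lem. 3.2].

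By [Xu26, Lem. 3.1], if both relative entropies are finite and $\Omega\in\operatorname{dom}\log\Delta$, then
$$S_M(\omega\|\sigma)-S_{M'}(\omega\|\tau)=-\langle\Omega,\log\Delta\,\Omega\rangle.$$
Here $0\le S_{M'}(\omega\|\tau)\le\log\hat Z(\theta)=O(\theta^\kappa)$. By Lemma 3.4, the right side equals $2\pi\langle\Omega,K\Omega\rangle-\frac12\log\mu$, and its first term is linear in $c$. Consequently
$$I(x)=c\,G(x)-\tfrac12\log\mu+O(\theta^\kappa),$$
with $G$ independent of the net.

For the $E_8$ net, [Xu26, Thms. 1.1, 1.2] give $I(x)-I(1-x)=\frac86\log\frac x{1-x}$ and $I(1-x)=O((1-x)^\kappa)$. Hence $G(x)=\frac16\log\frac1{1-x}+O((1-x)^\kappa)$, which completes the proof. ∎
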